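\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The $Z'$ boson decay in 3-3-1 models: complete one-loop and leading two-loop corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fermionic widths of the $Z'$ boson and its mass ratio to the gauge bosons $K$ are calculated in 3-3-1 models with arbitrary $\beta$, neglecting the electroweak scale and the Standard Model Yukawa couplings. At one loop we include all gauge, scalar and fermion contributions with their exact mass dependence. At two loops we obtain all terms that survive for vanishing electroweak gauge couplings, including those of order $m_J^4$ and $\alpha_s m_J^2$, for a non-degenerate exotic spectrum. The known one-loop terms quadratic in the exotic quark mass $m_J$ are recovered as a limit. When the measured gauge couplings are used as input, the quadratic oblique terms drop out of the widths. For $\beta=-1/\sqrt3$, $M_{Z'}=1.5$ TeV, $m_J=2$ TeV and heavy scalars at the $Z'$ mass, the corrections are $+2.5\%$ in the neutrino channel and $+0.1\%$ in the charged lepton channel, in place of the published $-10.5\%$ and $+8.5\%$.
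\end{abstract}

\section{Introduction}

If a neutral resonance $Z'$ is found at the LHC or at a later collider, its couplings will have to be compared with the predictions of many extensions of the Standard Model (SM) \cite{Langacker}. The models based on $SU(3)_c\otimes SU(3)_L\otimes U(1)_X$ \cite{models,DMO}, which relate the number of families to the number of colors, are well suited to this test. Once the embedding parameter $\beta$ is chosen, the SM gauge couplings fix both the $Z'$ couplings and the ratio of the $Z'$ mass to the mass of the other new gauge bosons $K$. The rest of the heavy spectrum enters these predictions only through loops.

Exotic fermion loops in the $Z'$ propagator were considered in Refs.~\cite{CMO}. The closest work to ours is that of Mart\'{\i}nez and Ochoa \cite{MO}, who extracted the one-loop oblique and vertex terms proportional to $m_J^2$ for three degenerate exotic quarks $J$. We know of no later calculation of these widths that goes further. Other studies of the models deal with observables at the $Z$ pole or below \cite{low}, and the generic $Z$ penguin of Ref.~\cite{BG} is evaluated at zero external momenta. One-loop corrections for heavy gauge bosons have been worked out in $SU(4)$ leptoquark models \cite{FIKS}.

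In this work we extend Ref.~\cite{MO} in two directions. First, we complete the one-loop calculation. Second, we add the two-loop heavy fermion terms. For these we use the gaugeless method of Barbieri et al.\ \cite{Barbieri} and the known SM functions \cite{Barbieri,FTJ,DV,FTJR,KK}, and we calculate the diagrams by which the 3-3-1 theory differs from the SM. We confirm the leading formulas of Ref.~\cite{MO}. We also find that the large effects reported there come from inserting the running weak angle where an angle defined by the heavy masses is required.

Secs.~\ref{sec:spec} and \ref{sec:lag} fix the spectrum and the couplings. Sec.~\ref{sec:corr} presents the corrections and a numerical example, and Sec.~\ref{sec:concl} contains the conclusions. The derivations are in the Appendix.

\section{The 3-3-1 spectrum}\label{sec:spec}

We use the field content of Refs.~\cite{DMO,MO}. The hypercharge is
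\begin{equation}
Y=\beta T_8+X=Y_KH+X,\qquad H=\tfrac13\,\mathrm{diag}(1,1,-2),\qquad Y_K=\tfrac{\sqrt3}{2}\beta .
\end{equation}
Each SM fermion doublet $f$ shares a multiplet with the left-handed part of a Dirac fermion $F$, which is one of the quarks $J_{1,2,3}$ ($N_F=3$ colors) or leptons $E_{1,2,3}$ ($N_F=1$). We set $\epsilon_F=+1$ for the triplets ($J_1,E_{1,2,3}$) and $\epsilon_F=-1$ for the antitriplets ($J_{2,3}$), so that $Y_F=Y_f-\epsilon_FY_K$. All right-handed fermions are $SU(3)_L$ singlets, and ordinary and exotic fermions do not mix.

The scalar triplet $\chi=\big(G_1,G_2,(w+h+iG^0)/\sqrt2\big)^T$ breaks the symmetry to that of the SM. It gives mass to the $Z'$, to a vector doublet $K$ of hypercharge $Y_K$, and to the exotic fermions, $m_F=y_Fw/\sqrt2$.

There are two more triplets, $\eta$ and $\rho$. We take the usual potential, in which only the cubic term $\eta\rho\chi$ breaks the separate phase rotations of the three triplets. The doublets contained in $\eta$ and $\rho$ mix into the SM doublet $\Phi_1=\cos\theta\,\eta_D+\sin\theta\,\tilde\rho_D$ and an orthogonal heavy doublet $\Phi_2$, both with $Y=-1/2$. The third components $\eta_3$ and $\rho_3$ are heavy singlets with $Y=-1/2-Y_K$ and $Y=1/2-Y_K$.

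We neglect the electroweak scale against $w$, so that $\Phi_1$ and the SM gauge bosons $W^a$ and $B$ are massless. We also neglect the SM Yukawa couplings. At one loop the top Yukawa coupling would affect only the $t$ and $b$ channels. The couplings $y_F$ can then be made diagonal by rotating whole multiplets, and we work in that basis.

\section{The neutral and charged couplings}\label{sec:lag}

Let $g$ and $g'$ be the SM couplings in the $\overline{\rm MS}$ scheme at a scale $\mu$. We define
\begin{equation}
\zeta=\frac23,\qquad s^2=1-c^2=\beta^2\frac{g'^2}{g^2},\qquad
\sigma=\frac{2\beta}{\sqrt3}\frac{g'^2}{g^2},\qquad g_Z^2=\frac{g^2}{2\zeta c^2},
\end{equation}
so that $\sigma Y_K=s^2$. The $Z'$ couples to each field with strength $g_Zz$, where
\begin{equation}
z=H-\sigma Y .
\end{equation}
The $K$ bosons couple to $\bar f\gamma^\mu F_L$ with strength $g/\sqrt2$. At tree level $M_K=gw/2$ and $M\equiv M_{Z'}=\zeta g_Zw$.

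The charges of a doublet and of the two chiralities of its partner are
\begin{equation}
z_f=\tfrac13\epsilon_F-\sigma Y_f,\qquad z_L=z_f-\epsilon_Fc^2,\qquad z_R=z_L+\epsilon_F\zeta=-\sigma Y_F .
\end{equation}
The fields $K$, $G_{1,2}$ and $\chi_3$ have $z=c^2$, $c^2-\zeta$ and $-\zeta$. The scalar singlets have $z=-\zeta-\sigma Y$. On $(\Phi_1,\Phi_2)$ the charge is a matrix, with $z_{11},z_{22}=\frac12\sigma\pm\frac13\cos2\theta$ and $z_{12}=z_{21}=-\frac13\sin2\theta$.

\section{The radiative corrections}\label{sec:corr}

From now on all masses are pole masses, and
\begin{equation}
x_F=\frac{g^2m_F^2}{64\pi^2M_K^2}.
\end{equation}
By the \emph{gaugeless limit} we mean $g,g'\to0$ at fixed $g'/g$, $w$, $m_F$, $m_h$ and $\alpha_s$. The couplings of $\eta$ and $\rho$ to $\chi$ are counted as being of gauge strength and vanish in this limit.

Consider a chiral SM multiplet $f$ with $d_f$ components. Its width, including the emission of SM gauge bosons, is
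\begin{equation}
\Gamma_f=\frac{d_f\,g_Z^2M}{24\pi}\;\bar z_f^{\,2}\,R_f ,\label{width}
\end{equation}
\begin{equation}
\bar z_f=z_f+\frac{1}{16\pi^2}\left[-\frac{g_Z^2}{2}z_f\mathcal A-g'^2Y_f\mathcal B
+g_Z^2z_f^3\Big(\frac{2\pi^2}{3}-\frac{11}{2}\Big)+\frac{g^2}{2}\mathcal V_F\right]+\epsilon_F\zeta\,\tau_F^{(2)} .\label{zbar}
\end{equation}
The terms $\mathcal V_F$ and $\tau_F^{(2)}$ are present only for doublets. Since the $Z'$ is an SM singlet, real and virtual SM gauge bosons give the usual factor for a massless current \cite{CKK},
\begin{equation}
R_f=1+\frac{3(g^2C_f+g'^2Y_f^2)}{16\pi^2}+\delta_q\left[\frac{\alpha_s}{\pi}+1.294\Big(\frac{\alpha_s}{\pi}\Big)^2\right].
\end{equation}
Here $C_f$ is $3/4$ for doublets and $0$ for singlets, $\delta_q$ is $1$ for quarks and $0$ for leptons, and $\alpha_s$ is the six-flavor coupling at $M$.

Eq.~(\ref{width}) is complete at one loop for arbitrary heavy masses, away from the singular points $M=2M_K$, $M=2m_F$ and $m_h=0$. Together with the singlet term (\ref{singlet}) below, it is also complete at two loops in the gaugeless limit.

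\subsection{The oblique corrections}

Let $\Delta=xm_1^2+(1-x)m_2^2-x(1-x)q^2-i0$, with all logarithms in units of $\mu^2$. We need four functions of $(q^2;m_1,m_2)$:
\begin{align}
B_0&=-\int_0^1dx\,\ln\Delta,\nonumber\\
\mathcal S&=\frac{q^2}{3}+2\int_0^1dx\,\Delta\ln\Delta-m_1^2\ln m_1^2-m_2^2\ln m_2^2,\nonumber\\
\mathcal W&=2\mathcal S-8q^2B_0-\tfrac23q^2,\nonumber\\
\mathcal F&=\int_0^1dx\,\big[2xm_1^2+2(1-x)m_2^2-4x(1-x)q^2\big]\ln\Delta .
\end{align}
We label their mass arguments by the particles, writing $Z$ for $Z'$. The transverse $Z'Z'$, $BZ'$ and $KK$ self-energies are $g_Z^2\Pi_Z$, $g'g_Z\Pi_B$ and $\Pi_K$, each divided by $16\pi^2$. From App.~\ref{app:obl},
\begin{align}
\Pi_Z={}&2c^4\mathcal W(K,K)+2(c^2-\zeta)^2\mathcal S(K,K)+16\zeta^2M_K^2B_0(K,K)\nonumber\\
&+\zeta^2\big[\mathcal S(Z,h)+4M^2B_0(Z,h)\big]+\sum_{ij}z_{ij}^2\,\mathcal S(i,j)+\sum_fd_fz_f^2\,\mathcal F(0,0)\nonumber\\
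&+\sum_FN_F\big[(z_L^2+z_R^2)\mathcal F(F,F)+4z_Lz_Rm_F^2B_0(F,F)\big],\label{PiZ}\\
\Pi_B={}&2Y_K\big[c^2\mathcal W(K,K)+(c^2-\zeta)\mathcal S(K,K)\big]+\sum_iY_iz_{ii}\,\mathcal S(i,i)\nonumber\\
&+\sum_fd_fY_fz_f\,\mathcal F(0,0)+\sum_FN_FY_F(z_L+z_R)\big[\mathcal F(F,F)+2m_F^2B_0(F,F)\big],\label{PiB}\\
\Pi_K={}&\big(\tfrac34g^2+g'^2Y_K^2\big)\big[\mathcal W(K,0)+4M_K^2B_0(K,0)\big]\nonumber\\
&+g_Z^2\big[c^4\mathcal W(K,Z)+4(c^2-\zeta)^2M_K^2B_0(K,Z)\big]\nonumber\\
&+\frac{g^2}{4}\sum_{a=Z,h}\big[\mathcal S(K,a)+4M_K^2B_0(K,a)\big]+\frac{g^2}{2}\sum_FN_F\mathcal F(F,0)\nonumber\\
&+\frac{g^2}{2}\cos^2\theta\big[\mathcal S(0,\eta_3)+\mathcal S(\Phi_2,\rho_3)\big]
+\frac{g^2}{2}\sin^2\theta\big[\mathcal S(0,\rho_3)+\mathcal S(\Phi_2,\eta_3)\big].\label{PiK}
\end{align}
The indices $i,j$ run over the six complex components of $\Phi_1,\Phi_2,\eta_3,\rho_3$.

With $\ell_a=\ln(\mu^2/m_a^2)$, the threshold corrections to the gauge couplings are
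\begin{align}
p_W&=-\tfrac72\ell_K-\tfrac13+\tfrac16\ell_{\Phi_2},\nonumber\\
p_Y&=-2Y_K^2\big(7\ell_K+\tfrac23\big)+\tfrac43\sum_FN_FY_F^2\ell_F+\tfrac13\sum_{i\ \rm heavy}Y_i^2\ell_i .\label{pWY}
\end{align}
The oblique coefficients in Eq.~(\ref{zbar}) are then
\begin{align}
\mathcal A&=\re\Pi_Z'(M^2)-2\zeta(c^2-s^2)p_W-\sigma^2p_Y,\nonumber\\
\mathcal B&=\re\Pi_B(M^2)/M^2-2\zeta Y_Kp_W+\sigma p_Y .\label{AB}
\end{align}

Expanding in $M^2/m_F^2$, a heavy fermion contributes
\begin{equation}
\mathcal A_F\to N_F\big[\tfrac23(z_L^2-z_R^2)\ell_F-\tfrac13\zeta^2\big],\qquad
\mathcal B_F\to-\tfrac23N_F\epsilon_F\zeta Y_F\ell_F .
\end{equation}
There is no term proportional to $m_F^2$. For three degenerate heavy quarks, the one-loop widths into leptons and right-handed quarks therefore obey
\begin{equation}
\frac{d\ln\Gamma_f}{d\ln m_J^2}\to\frac{1}{36\pi^2}\left[g_Z^2(6-18s^2-\sigma)+g'^2(1+18Y_K)\frac{Y_f}{z_f}\right].\label{slope}
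\end{equation}

\subsection{The vertex corrections}

The $z_f^3$ term of Eq.~(\ref{zbar}) comes from $Z'$ exchange. For the exchange of $K$ and its Goldstone bosons, write $m=m_F$, $u=m^2/M_K^2$, $L_{a,b}=-\ln\Delta_{a,b}$ and
\begin{align}
\Delta_a&=(x+y)m^2+(1-x-y)M_K^2-xyq^2-i0,\nonumber\\
\Delta_b&=(x+y)M_K^2+(1-x-y)m^2-xyq^2-i0 .
\end{align}
App.~\ref{app:vert} gives
\begin{equation}
\mathcal V_F=\re\big[I(M^2)-I(0)\big]-\epsilon_F\zeta\,u\left[\frac{u-6}{u-1}+\frac{(3u+2)\ln u}{(u-1)^2}\right],\label{V}
\end{equation}
where
\begin{align}
I(q^2)=\int_0^1\!dx\int_0^{1-x}\!\!dy\,\Big\{&2z_L\Big[L_a-2+\frac{(1-x)(1-y)q^2}{\Delta_a}\Big]+\frac{2z_Rm^2}{\Delta_a}\nonumber\\
&+uz_R\Big[L_a-1+\frac{xyq^2}{\Delta_a}\Big]+\frac{uz_Lm^2}{\Delta_a}\nonumber\\
&+2(z_f-z_L)\Big[L_b-1-\frac{(x+y)q^2}{\Delta_b}\Big]\nonumber\\
&+u(z_f-z_R)L_b+\frac{4(z_L-z_R)m^2}{\Delta_b}\Big\}.\label{I}
\end{align}
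For large $u$ we have $\mathcal V_F=-\epsilon_F\zeta u+O(\ln u)$. The leading shift of the coupling is thus $\epsilon_F\zeta\tau_F^{(1)}$, with $\tau_F^{(1)}=-2x_F$.

\subsection{The two-loop corrections and the mass relation}

With $\xi_F=m_h^2/m_F^2$, the two-loop vertex term derived in App.~\ref{app:two} is
\begin{equation}
\tau_F^{(2)}=-2x_F\left\{-\frac{\pi\alpha_s}{3}\delta_q+x_F\big[\tau_{\rm SM}(\xi_F)+1\big]
+\sum_{F'}N_{F'}x_{F'}\,\varphi\Big(\frac{m_{F'}^2}{m_F^2}\Big)\right\},\label{tau2}
\end{equation}
\begin{equation}
\varphi(r)=(3r-2)\ln r+3(r-1)-3r(r-1)\left[\frac{\pi^2}{6}-\Li\Big(1-\frac1r\Big)\right].\label{phi}
\end{equation}
The hadronic width also contains a flavor-singlet part. For $m_{J_i}\gg M$ it is
\begin{equation}
\Gamma_S=\frac{g_Z^2M}{36\pi}\Big(\frac{\alpha_s}{\pi}\Big)^2\left[\ln\frac{M^2m_{J_1}^2}{m_{J_2}^2m_{J_3}^2}-\frac{37}{12}\right].\label{singlet}
\end{equation}

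To the same accuracy, the gauge boson masses satisfy
\begin{equation}
\frac{3c^2M^2}{4M_K^2}=1-\Delta^{(1)}-\Delta\rho^{(2)},\label{mass}
\end{equation}
\begin{align}
16\pi^2\Delta^{(1)}&=\re\left[\frac{g_Z^2\Pi_Z(M^2)}{M^2}-\frac{\Pi_K(M_K^2)}{M_K^2}\right]+\frac{s^2}{c^2}\big(g^2p_W-g'^2p_Y\big),\label{D1}\\
\Delta\rho^{(2)}&=\sum_FN_Fx_F\left\{-\frac{2\alpha_s}{3\pi}\Big(1+\frac{\pi^2}{3}\Big)\delta_q+x_F\big[\rho_{\rm SM}(\xi_F)+1\big]\right\}.\label{rho2}
\end{align}
Inside $\Delta^{(1)}$ one sets $M^2=4M_K^2/3c^2$. Its gaugeless limit is then $\Delta\rho^{(1)}=\sum_FN_Fx_F$.

The SM functions $\tau_{\rm SM}$ and $\rho_{\rm SM}$ are written out in Eq.~(\ref{FTJ}). The square brackets in Eqs.~(\ref{tau2}) and (\ref{rho2}) equal $10-\pi^2/3$ and $20-2\pi^2$ for $m_h\ll m_F$, and $2.47$ and $-5.96$ for $m_h=m_F$. Since $\varphi(1)=0$, the sum in Eq.~(\ref{tau2}) is an effect of mass splittings only.

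We can now compare with Ref.~\cite{MO}, where the weak angle is defined by $1-\beta^2T_W^2=4M_K^2/3M^2$. For degenerate quarks and light leptons, the leading term of Eq.~(\ref{mass}) gives
\begin{equation}
g_Z^2=\frac{3g^2(1+\Delta\rho^{(1)})}{4(1-\beta^2T_W^2)},\qquad
\frac{g'^2}{g^2}=T_W^2\left[1+\frac{1-\beta^2T_W^2}{\beta^2T_W^2}\Delta\rho^{(1)}\right],\label{os}
\end{equation}
with $\Delta\rho^{(1)}=9x_J$. These are the factors $\rho'_f$ and $\kappa'_f$ of that paper. The leading vertex term multiplies the $H$ part of a quark doublet coupling by $1-\frac49\Delta\rho^{(1)}$, which reproduces its coefficients $-8/9$ and $4/9$.

The angle obtained by running the $Z$-pole data is $g'/g$, the left side of the second relation. The numerical analysis of Ref.~\cite{MO} assigns that value to $T_W$ and then applies Eq.~(\ref{os}), so it shifts a quantity that has already been measured. With the measured couplings as input, $\Delta\rho$ shows up in $M_K/M$ and not in the widths.

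This persists at higher orders, by the argument of Ref.~\cite{Barbieri}. In the gaugeless theory, $\Pi_Z(q^2)-\Pi_Z(0)$ and $\Pi_B(q^2)$ are $O(q^2)$ up to logarithms, so $g_Z^2\mathcal A$ and $g'^2\mathcal B$ vanish in the limit. A lepton with no Yukawa coupling is a free field there. Its width has no correction of relative order $x_J^k\alpha_s^l$ for any $k$ and $l$.

\subsection{Numerical results for $\beta=-1/\sqrt3$}

For comparison we take the inputs of Ref.~\cite{MO}: $\mu=M=1.5$ TeV, $m_J=2$ TeV, $4\pi/g^2=30.906$ and $g'^2/(g^2+g'^2)=0.2453$. We complete them with $m_E\to0$, $\theta=\pi/4$ and all heavy scalar masses equal to $M$. The integrals for the lepton channels then have closed forms, and their evaluation gives
\begin{equation}
\mathcal A=-9.74,\qquad\mathcal B=6.31,\qquad\mathcal V_E=-2.28 .
\end{equation}
The $K$ loops dominate both oblique coefficients.

The one-loop corrections $\delta$ to the Born widths are $+2.5\%$ for the lepton doublet and $-2.5\%$ for $e_R$. They nearly cancel in the $e^+e^-$ width (Tab.~\ref{tab}). They add in the asymmetry $(\Gamma_{e_L}-\Gamma_{e_R})/(\Gamma_{e_L}+\Gamma_{e_R})$, which moves from $0.038$ to $0.063$. For $\alpha_s=0.085$, the two-loop QCD terms reduce the leading quark vertex correction by $9\%$ and $\Delta\rho$ by $8\%$.

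\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
Channel & $\delta$, Ref.~\cite{MO} & $\delta$, Eq.~(\ref{width}) & Slope, Eq.~(\ref{slope})\\ \hline
$\nu\bar\nu$ & $-10.5\%$ & $+2.5\%$ & $1.1\%$\\
$e^+e^-$ & $+8.5\%$ & $+0.1\%$ & $0.1\%$\\ \hline
\end{tabular}
\caption{One-loop corrections to the leptonic widths. Each member of a doublet is assigned half of the inclusive doublet width.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

We have obtained the fermionic $Z'$ widths and the ratio $M_K/M_{Z'}$ in 3-3-1 models at one loop for an arbitrary heavy spectrum, and at two loops in the gaugeless limit. Powers of the exotic masses appear in the mass ratio and in the couplings of those doublets that have a heavy partner. The oblique corrections to the widths grow only logarithmically, and at the reference point the gauge boson loops matter more than the exotic quarks.

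We have not included electroweak-scale effects such as $Z$--$Z'$ mixing, top Yukawa corrections to the $t$ and $b$ channels, or two-loop terms with additional electroweak couplings. Corrections to production cross sections are also outside this calculation.

\appendix
\section{Renormalization and loop calculations}

We use the background field method in Feynman gauge \cite{BFM}, in $D=4-2\varepsilon$ dimensions. The renormalization of a background gauge field is tied to that of its coupling. Dropping the poles of the self-energies therefore expresses the amplitude through the $\overline{\rm MS}$ couplings of the full theory.

In this gauge every quantum boson has the kinetic operator $\hat D^2+m^2$, and the Goldstone bosons and ghosts have the mass of their vector. Two further couplings to the background gauge field occur. The first is the magnetic term in the vertex of two quantum vectors,
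\begin{equation}
e\big[g_{\alpha\beta}(k_1+k_2)^\mu+2(g^\mu_\alpha q_\beta-g^\mu_\beta q_\alpha)\big],\qquad q=k_2-k_1 .\label{VVV}
\end{equation}
The second is
\begin{equation}
2i\,\phi^\dagger\mathbf A^\mu\hat D_\mu\langle\chi\rangle+{\rm h.c.},\label{mix}
\end{equation}
where $\phi=\chi-\langle\chi\rangle$ and $\mathbf A$ is the quantum gauge field times its coupling.

\subsection{Oblique corrections}\label{app:obl}

We write the inverse propagator as $q^2-M^2+\Sigma(q^2)$. There are four kinds of contribution to $16\pi^2\Sigma$.

a.) A scalar pair with coupling $e$ gives, with its seagull graphs, $e^2[-4B_{00}+A_0(m_1)+A_0(m_2)]$. Here $B_{00}=\frac12\int dx\,\Delta(1/\varepsilon+1-\ln\Delta)$ and $A_0=m^2(1/\varepsilon+1-\ln m^2)$. The sum is $e^2(\mathcal S+q^2/3\varepsilon)$.

b.) For a vector pair, the first term of Eq.~(\ref{VVV}) gives $D$ copies of a.), and the ghosts remove two. The magnetic term does not interfere with the first and gives $-8e^2q^2B_0$. The factor $D-2$ multiplying the pole leaves $-\frac23e^2q^2$, so the finite part is $e^2\mathcal W$.

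c.) For an external boson of mass $M_V$, Eq.~(\ref{mix}) gives vector--scalar vertices $2eM_Vg^{\mu\nu}$. Each contributes $4e^2M_V^2B_0$.

d.) A fermion pair with chiral couplings $e_{L,R}$ gives $(e_L^2+e_R^2)\mathcal F+4e_Le_Rm_1m_2B_0$.

For an external $Z'$, the couplings in a.), b.) and d.) are the charges of Sec.~\ref{sec:lag}. The pairs of type c.) are $(K,G)$, twice, with $e^2=g^2/2$, and $(Z',h)$ with $e^2=\zeta^2g_Z^2$. Using $g^2M^2=4\zeta^2g_Z^2M_K^2$ we obtain Eq.~(\ref{PiZ}). For the mixing, one charge is replaced by the hypercharge. Type c.) is then absent because $Y\langle\chi\rangle=0$, and we obtain Eq.~(\ref{PiB}).

For an external $K$ the values of $e^2$ are:
\begin{center}
\begin{tabular}{l|l}
\hline
Pairs & $e^2$\\ \hline
$(K,W)$, $(G,W)$ & $3g^2/4$\\
$(K,B)$, $(G,B)$ & $g'^2Y_K^2$\\
$(K,Z')$ & $g_Z^2c^4$\\
$(G,Z')$ & $g_Z^2(c^2-\zeta)^2$\\
$(G,h)$, $(G,G^0)$, $(K,h)$, $(K,G^0)$ & $g^2/4$\\
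$(f,F_L)$, $(\eta_D,\eta_3)$, $(\rho_D,\rho_3)$ & $g^2/2$\\ \hline
\end{tabular}
\end{center}
Rotating the scalar doublets to their mass basis gives Eq.~(\ref{PiK}). Tadpoles only shift $w$, so they drop out of $\Pi_Z'$, of $\Pi_B$ and of the mass ratio.

The residue at the $Z'$ pole turns the tree coupling into
\begin{equation}
g_Zz_f\big[1-\tfrac12\Sigma_{ZZ}'(M^2)\big]-g'Y_f\Sigma_{BZ}(M^2)/M^2 .\label{res}
\end{equation}
It remains to pass to the SM couplings \cite{match}. As $q^2\to0$, rules a.), b.) and d.) give $q^2\ell/3$ for a scalar, $-q^2(7\ell+\frac23)$ for a vector with its Goldstone boson, and $4q^2\ell/3$ for a Dirac fermion. Hence
\begin{equation}
\frac{1}{g_{\rm full}^2}=\frac1{g^2}-\frac{p_W}{16\pi^2},\qquad\frac{1}{g'^2_{\rm full}}=\frac1{g'^2}-\frac{p_Y}{16\pi^2},
\end{equation}
with $p_{W,Y}$ as in Eq.~(\ref{pWY}). The parameters of the full theory differ from those of Sec.~\ref{sec:lag} by
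\begin{align}
16\pi^2\,\delta\ln g_Z^2&=g_Z^2\big[2\zeta(c^2-s^2)p_W+\sigma^2p_Y\big],\nonumber\\
16\pi^2\,\delta\sigma&=g'^2\big(\sigma p_Y-2\zeta Y_Kp_W\big),\nonumber\\
16\pi^2\,\delta c^2&=s^2\big(g^2p_W-g'^2p_Y\big).
\end{align}
The first two shifts and Eq.~(\ref{res}) give Eq.~(\ref{AB}). The third and the pole conditions give Eq.~(\ref{D1}).

The scale dependence provides a check. In the coefficient of $\ln\mu^2$, the $q^2$-independent terms of $g_Z^2\Pi_Z/M^2$ and of $\Pi_K/M_K^2$ both equal $4g^2+4\zeta^2g_Z^2-2\sum_FN_Fm_F^2/w^2$, and cancel in Eq.~(\ref{D1}). The terms proportional to $q^2$ in $\Pi_Z$, $\Pi_B$ and $\Pi_K$ have coefficients
\[
2\zeta(c^2-s^2)b_L+\sigma^2b_Y,\qquad 2\zeta Y_Kb_L-\sigma b_Y,\qquad g^2b_L ,
\]
where $b_L=-13/2$ and $b_Y$ are the beta function coefficients of the full theory. The thresholds convert these into the SM coefficients, so Eqs.~(\ref{width}) and (\ref{mass}) are independent of $\mu$ at one loop.

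\subsection{Vertex corrections}\label{app:vert}

We treat $z_f,z_L,z_R$ as independent. The exchanged $K$ and $G$ carry the charges $z_f-z_L$ and $z_f-z_R$, and $y_F^2=ug^2/2$. Let $p$ and $p'$ be the massless external momenta, $q=p'-p$, and let $l$ be the shifted loop momentum. Between the spinors, $\slashed p\gamma^\mu\slashed p'=q^2\gamma^\mu$. Up to a common factor, the loop integration replaces $l^2$ by $1/\varepsilon-\ln\Delta-\frac12$ and $1$ by $-1/2\Delta$.

When the $Z'$ is attached to the fermion, the numerators for $K$ and $G$ exchange are proportional to
\begin{align*}
&z_L\Big[\frac{(D-2)^2}{D}l^2-2(1-x)(1-y)q^2\Big]-2z_Rm^2,\\
&\frac u2\Big\{z_R\Big[\frac{2(D-2)}{D}l^2-2xyq^2\Big]-2z_Lm^2\Big\}.
\end{align*}
In the same normalization, the $Z'KK$ vertex (\ref{VVV}), the $Z'GG$ vertex and the two graphs with the vertex (\ref{mix}) give
\[
(z_f-z_L)\Big[\frac{2(D-2)}{D}l^2+2(x+y)q^2\Big],\qquad u(z_f-z_R)\frac{2l^2}{D},\qquad-4(z_L-z_R)m^2 .
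\]
With the Feynman measure $2\,dx\,dy$, their sum in units of $g^2/32\pi^2$ is $I(q^2)+z_f(1+u/2)/\varepsilon$.

By the Ward identity of fermion number, the external leg factors subtract $z_f$ times this sum evaluated at $q^2=0$ and $z_f=z_L=z_R=1$. This removes the pole. At $q^2=0$ set $d(t)=1-t+ut$ and use
\begin{align*}
\int_0^1\frac{t\,dt}{d}&=\frac1{u-1}-\frac{\ln u}{(u-1)^2},\qquad\int_0^1\frac{dt}{d}=\frac{\ln u}{u-1},\\
\int_0^1dt\,(1-2t)\ln d&=\frac{u\ln u}{(u-1)^2}-\frac{u+1}{2(u-1)} .
\end{align*}
The subtracted vertex is then proportional to $z_R-z_L=\epsilon_F\zeta$ and equals the last term of Eq.~(\ref{V}). As a check, this term is $-8\epsilon_F\zeta\,C(u)$, with $C$ the Inami--Lim function \cite{IL}.

For $m=0$ the integrals reduce to the known SM ones \cite{BSH}. With $r=M_K^2/M^2>1/4$ and $\vartheta=\arctan(1/\sqrt{4r-1})$, we have $\mathcal V_F=z_L\Lambda(r)+\epsilon_Fc^2\bar\Lambda(r)$, where
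\begin{align}
\Lambda(r)&=-\tfrac72-2r-(2r+3)\ln r+2(1+r)^2\big[\ln r\,\ln(1+1/r)-\Li(-1/r)\big],\nonumber\\
\bar\Lambda(r)&=-\tfrac32-2r+(4r+6)\sqrt{4r-1}\,\vartheta-8r(r+2)\vartheta^2 .
\end{align}
The exchange of a $Z'$ is the first of these integrals at $r=1$, and $\Lambda(1)=2\pi^2/3-11/2$.

\subsection{Two-loop corrections}\label{app:two}

\paragraph{The gaugeless theory.}
In this limit the gauge bosons are sources of vanishing momentum \cite{Barbieri}. We let the multiplets have $n+1$ components, so that $n=1$ is the SM and $n=2$ is our case. We normalize $\chi$ so that the $G$ propagator has unit residue. The Ward identity then gives $w=2M_K/g$ and $y_F^2/16\pi^2=2x_F$.

Let $P$ be the generator equal to $1$ on the last component of $\chi$, to $\epsilon_F$ on $F_L$, and to zero on all other fields. The combination $z+\zeta P$ is unbroken, so its vertex is not renormalized at zero momentum. The exception is the gluon anomaly, which we treat at the end. Hence the shift of $z_f$ is $\epsilon_F\zeta\tau_F$, where $-\epsilon_F\tau_F$ is the induced coupling of $f$ to a constant source $A_\mu$ for $P$. The two gauge boson masses follow from the vacuum energy at second order in constant sources.

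\paragraph{The SM input.}
For one heavy fermion with $N_c$ colors, pole mass $m$ and $x=m^2/16\pi^2w^2$, the published results are \cite{Barbieri,FTJ,DV,FTJR}
\begin{align}
1-\frac{c^2M_Z^2}{M_W^2}&=N_cx\Big[1-\frac{2\alpha_s}{3\pi}\Big(1+\frac{\pi^2}3\Big)+x\rho_{\rm SM}\Big],\nonumber\\
\tau&=-2x\Big[1-\frac{\pi\alpha_s}{3}+x\tau_{\rm SM}\Big],\label{SM}
\end{align}
with $N_c=3$ and with the factor $1+\alpha_s/\pi$ kept outside the squared coupling in the width. The functions are \cite{FTJ}
\begin{align}
\rho_{\rm SM}={}&25-4\xi+\tfrac12(\xi^2-12\xi-12)\ln\xi+\frac{\xi-2}{2\xi}\pi^2+\tfrac12(\xi-4)f_1\nonumber\\
&-\frac3\xi(\xi-1)^2(\xi-2)\Li(1-\xi)+3(\xi^2-6\xi+10)f_2,\nonumber\\
\tau_{\rm SM}={}&9-\tfrac{13}4\xi-2\xi^2-\tfrac14\xi(19+6\xi)\ln\xi-\tfrac14\xi^2(7-6\xi)\ln^2\xi\nonumber\\
&-\big(\tfrac14+\tfrac72\xi^2-3\xi^3\big)\frac{\pi^2}6+\tfrac12(\xi-4)f_1+(\xi-1)^2\big(4\xi-\tfrac74\big)\Li(1-\xi)\nonumber\\
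&-\big(\xi^3-\tfrac{33}4\xi^2+18\xi-7\big)f_2 .\label{FTJ}
\end{align}
For $\xi\le4$ and $\psi=2\arcsin(\sqrt\xi/2)$,
\[
f_1=\sqrt{\xi(4-\xi)}\,(\pi-\psi),\qquad f_2=-2\sqrt{\xi/(4-\xi)}\;\mathrm{Cl}_2(\psi),
\]
where $\mathrm{Cl}_2$ is the Clausen function. Both are continued analytically to $\xi>4$.

\paragraph{The additional diagrams.}
Of the $n$ light components, only one is carried by the external $f$ or $K$. We call the other $n-1$ pairs $(f_i,G_i)$ spectators. They are neutral under the sources and carry conserved charges, so they occur only in closed loops. Without them the theory is the gaugeless SM with several doublets. Antitriplets are equivalent to triplets by charge conjugation.

Purely scalar diagrams have an $O(2n+2)$ symmetry and do not affect the mass ratio. A two-loop irreducible vacuum diagram has at most one fermion loop, so $\Delta\rho$ is a sum over $F$. Its only new diagram is the $(f_i,G_i)$ bubble on an $F_R$ line.

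The one-loop self-energy of $f$ contains one $F$ line and one $G$ line. A closed loop can be inserted in either. The insertion in the first is the same spectator bubble, and the insertion in the second is a loop of any $(f',F')$. Spectator tadpoles are scaleless. These two insertions are therefore the whole difference from Eq.~(\ref{SM}). Neither occurs at order $x\alpha_s$.

\paragraph{The spectator bubble.}
We use Euclidean momenta, $t=k^2$, and take $\epsilon_F=1$. The massless bubbles multiply the kinetic term of $F_R$ by
\begin{equation}
Z(t)=1-(n-1)\,x\ln(t/m^2),
\end{equation}
where the subtraction keeps $m$ equal to the pole mass. Integrating out $F_L$ leaves the operator $i[Z\slashed k+m^2(\slashed k+\slashed A)^{-1}]$. Its inverse is $-i\mathcal P$, with
\begin{equation}
\mathcal P(k)=\frac{\slashed k}{Zt+m^2}+\frac{m^2\slashed A}{(Zt+m^2)^2}+O(A^2).
\end{equation}
If $D_G$ is the Goldstone propagator, the self-energy of $f$ at zero momentum gives
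\begin{equation}
-\tau\slashed A=y^2\int\frac{d^4k}{(2\pi)^4}\,D_G(-k)\,\mathcal P(k).\label{master}
\end{equation}
For $D_G=1/t$ this yields $\tau=-2x\mathcal J$, where
\begin{equation}
\mathcal J=\int_0^\infty\frac{m^2\,dt}{(Zt+m^2)^2}=1+2(n-1)x\int_0^\infty\frac{v\ln v\,dv}{(1+v)^3}=1+(n-1)x\label{J}
\end{equation}
to first order in $x$.

The vacuum energy is $-N_F\,\mathrm{Tr}\ln$ of the $F_R$ operator. Compare the source $P$ with the source that exchanges the first and last components of the multiplet. The $O(A^2)$ terms of the two operators are identical, and only the first has an $O(A)$ term. The difference of the energies is thus
\begin{equation}
\frac{N_F}{2}\int\frac{d^4k}{(2\pi)^4}\,\frac{m^4\,\mathrm{tr}(\slashed A\slashed k\slashed A\slashed k)}{t^2(Zt+m^2)^2}=-\frac{w^2A^2}{2}\,N_Fx\,\mathcal J,
\end{equation}
where the trace is over two-component spinors and averages to $-A^2t$. Both tree-level energies are $w^2A^2/2$, so the contribution to $\Delta\rho$ is $N_Fx\mathcal J$. The spectators therefore add $n-1=1$ to both $\tau_{\rm SM}$ and $\rho_{\rm SM}$.

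\paragraph{The closed fermion loop.}
A fermion $F'$ adds
\[
-N_{F'}y_{F'}^2\int\frac{d^4l}{(2\pi)^4}\,\frac{\mathrm{tr}\big[(\slashed l+\slashed k)\mathcal P_{F'}(l)\big]}{(l+k)^2}
\]
to $D_G^{-1}(k)$. We combine the denominators and subtract the value and the slope at $t=0$ of the $A$-independent part. With $v=t/m_{F'}^2$, the result is
\begin{equation}
\delta D_G^{-1}=2N_{F'}x_{F'}\big[t\,b(v)-2(A\cdot k)\,j(v)\big],
\end{equation}
\[
j(v)=\int_0^1\frac{(1-\alpha)\,d\alpha}{1+\alpha v},\qquad b(v)=\tfrac12-(1+v)j(v).
\]
Insert this in Eq.~(\ref{master}) and average over angles. The relative change of $\tau_F$ is $N_{F'}x_{F'}\varphi$, where, for $\lambda=m_F^2/m_{F'}^2$,
\begin{equation}
\varphi=-\int_0^\infty dv\left[\frac{2\lambda\,b(v)}{(v+\lambda)^2}+\frac{j(v)}{v+\lambda}\right]
=\int_0^1d\alpha\,(1-\alpha)(4\alpha\lambda-1)\frac{\ln\alpha\lambda}{\alpha\lambda-1}.
\end{equation}
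The second form follows from an integration by parts, using $b(0)=0$ and $b'=-2\int_0^1d\alpha\,\alpha(1-\alpha)/(1+\alpha v)$. Since $\int_0^\lambda dv\,\ln v/(v-1)=\pi^2/6-\Li(1-\lambda)$, this is Eq.~(\ref{phi}) with $r=1/\lambda$.

The SM function already contains the term with $F'=F$. That term vanishes because $\varphi(1)=0$, so nothing is counted twice. This establishes Eqs.~(\ref{tau2}) and (\ref{rho2}).

\paragraph{A check.}
For $m_h=0$ the only remaining diagrams are the loops of $h$ and $G^0$ on the $F$ line. Set $m=1$, $a(t)=-\int_0^1d\alpha\,\alpha\ln(1+\alpha t)$ and $e(t)=\ln(1+t)/t$. The renormalized kinetic terms of $F_L$ and $F_R$ are
\[
(\slashed k+\slashed A)\big[1+2x\,a((k+A)^2)\big]+2xe\slashed A,\qquad
\slashed k\big[1+2x(a-\tfrac32)\big]-2xe\slashed A .
\]
Their relative contribution to Eq.~(\ref{master}) is
\begin{equation}
2x\int_0^\infty dt\left[\frac{a+\frac12ta'+(1-\frac12t)e}{(1+t)^2}-\frac{t(4a-3)}{(1+t)^3}\right]=x\Big(8-\frac{\pi^2}3\Big).
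\end{equation}
By Eq.~(\ref{J}), each of the $n$ light components adds $x$. The total coefficient is $8+n-\pi^2/3$, which for $n=1$ is the value $(27-\pi^2)/3$ of Ref.~\cite{Barbieri}.

\paragraph{The singlet term.}
Two quark triangles joined by two gluons contribute
\[
\frac{g_Z^2M}{16\pi}\Big(\frac{\alpha_s}{\pi}\Big)^2\sum_{ij}a_ia_jT_{ij}
\]
to the width, where $a_i$ is the left-handed minus the right-handed charge of quark $i$. For massless quarks $l$ and heavy quarks $J$, the result of Ref.~\cite{KK} is $T_{ll}-2T_{lJ}=\ln(M^2/m_J^2)-37/12$, and the terms with two heavy triangles decouple. Here $a_J=-\frac23\epsilon_J$, and the light axial charges add up to $-\sum_Ja_J=-\frac23$. The double sum is therefore $\frac23\sum_Ja_J(T_{ll}-2T_{lJ})$, which gives Eq.~(\ref{singlet}).

\begin{thebibliography}{99}
\bibitem{Langacker} P. Langacker, Rev. Mod. Phys. 81, 1199 (2009).
\bibitem{models} F. Pisano and V. Pleitez, Phys. Rev. D 46, 410 (1992); P. H. Frampton, Phys. Rev. Lett. 69, 2889 (1992); R. Foot, H. N. Long and T. A. Tran, Phys. Rev. D 50, R34 (1994).
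\bibitem{DMO} R. A. Diaz, R. Mart\'{\i}nez and F. Ochoa, Phys. Rev. D 72, 035018 (2005).
\bibitem{CMO} A. C\'arcamo, R. Mart\'{\i}nez and F. Ochoa, hep-ph/0510421; R. Mart\'{\i}nez and F. Ochoa, hep-ph/0606173.
\bibitem{MO} R. Mart\'{\i}nez and F. Ochoa, arXiv:0909.1121.
\bibitem{low} G. A. Gonz\'alez-Sprinberg, R. Mart\'{\i}nez and O. Sampayo, hep-ph/0504078; A. J. Buras, F. De Fazio and J. Girrbach-Noe, arXiv:1405.3850; A. Doff and C. A. de S. Pires, arXiv:2603.08980.
\bibitem{BG} J. Brod and M. Gorbahn, arXiv:1903.05116.
\bibitem{FIKS} J. Fuentes-Mart\'{\i}n, G. Isidori, M. K\"onig and N. Selimovi\'c, arXiv:1910.13474, arXiv:2006.16250 and arXiv:2009.11296.
\bibitem{Barbieri} R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Vicer\'e, Phys. Lett. B 288, 95 (1992); Nucl. Phys. B 409, 105 (1993).
\bibitem{FTJ} J. Fleischer, O. V. Tarasov and F. Jegerlehner, Phys. Lett. B 319, 249 (1993); Phys. Rev. D 51, 3820 (1995).
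\bibitem{DV} A. Djouadi and C. Verzegnassi, Phys. Lett. B 195, 265 (1987).
\bibitem{FTJR} J. Fleischer, O. V. Tarasov, F. Jegerlehner and P. Raczka, Phys. Lett. B 293, 437 (1992).
\bibitem{KK} B. A. Kniehl and J. H. K\"uhn, Phys. Lett. B 224, 229 (1989); Nucl. Phys. B 329, 547 (1990).
\bibitem{CKK} K. G. Chetyrkin, J. H. K\"uhn and A. Kwiatkowski, Phys. Rept. 277, 189 (1996).
\bibitem{BFM} L. F. Abbott, Nucl. Phys. B 185, 189 (1981); A. Denner, G. Weiglein and S. Dittmaier, Nucl. Phys. B 440, 95 (1995).
\bibitem{match} S. Weinberg, Phys. Lett. B 91, 51 (1980); L. J. Hall, Nucl. Phys. B 178, 75 (1981).
\bibitem{IL} T. Inami and C. S. Lim, Prog. Theor. Phys. 65, 297 (1981).
\bibitem{BSH} M. B\"ohm, H. Spiesberger and W. Hollik, Fortsch. Phys. 34, 687 (1986).
\end{thebibliography}

\end{document}
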